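# Tropical Degrees of Higher-Order Programs: Exact Lipschitz Constants and the Cost of the Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbarossa and Pistone interpreted higher-order programs as tropical power series. They proved that such series are locally Lipschitz and, in finitely many variables, collapse to polynomials. Their constants are estimates and their collapse is not constructive. We show that, in any number of variables, the optimal Lipschitz constant is exactly the order at which the Taylor expansion can be truncated. For recursive programs over finite data we compute this number and bound its growth. At order $n$, with $k$ parameters, the worst case is a tower of exponentials of height between $(2n-9)k$ and $(2n+1)k$. The height is at least $k$ already at order 2, where equality of tropical interpretations is Tower-complete.

## 1 Introduction

A quantitative semantics is most useful when its numbers can be extracted from the program. Sensitivity analysis asks for a Lipschitz constant, while resource analysis asks how often an input is used. Barbarossa and Pistone [1] placed both questions in the relational model weighted over the tropical semiring [3]. There a program denotes a *tropical power series* (tps), an infimum of affine functions whose slopes count the uses of the inputs.

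**Two finiteness theorems.** Their analysis rests on two results. A tps in $k$ variables agrees with a tropical polynomial on $[\epsilon,\infty]^k$ for each $\epsilon>0$ [1, Theorem 3.1]. A tps $f$ in arbitrarily many variables is locally Lipschitz, with constant $\frac1\delta\max_{\overline{B_{3\delta}(x)}}f$ around $x$ [1, Theorem 6.3]. Taylor approximants then give estimates of this constant for programs [1, Corollary 7.2].

The sequel [2] shows that, for probabilistic PCF programs of ground type, the collapse is global. The degree of the resulting polynomial, the *tropical degree*, bounds the number of choices in a most likely run. That argument is non-constructive, and for full PCF the underlying problem is undecidable. Effective answers are given in [2] for special cases, such as affine programs.

This raises three questions. What is the best Lipschitz constant? Can it be computed when data are finite but duplication and recursion are unrestricted? How large can it be?

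**Contributions and outline of the paper.** Put $\exp_0(m)=m$ and $\exp_{h+1}(m)=2^{\exp_h(m)}$. After an overview in Section 2, we prove the following.

- The optimal Lipschitz constant of any tps, on an open or upward closed set, is the least order at which its Taylor expansion is exact there. This gives the exact local constant and a sharp bound on balls (Section 3).
- A finitary program of order $n\ge1$ and size $N$, with $k$ parameters, denotes a computable tropical polynomial of degree at most $\exp_{(2n+1)k}(8N^2)$ (Section 4).
- At order 2, programs of size polynomial in $k$ and $m$ reach degree $\exp_{k+1}(m)$. Equality of tropical interpretations is Tower-complete (Section 5).
- At order $n\geq 6$, programs of size $O(nk+m^2)$ reach degree $\exp_{(2n-9)k}(m)$. So each parameter contributes $2n+O(1)$ exponentials, and the coefficient $2$ is optimal (Section 6).

## 2 Why a Cheapest Run Can Be Long

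Suppose a program pays costs $x_1\gg x_2\gg\dots\gg x_k>0$. Its cheapest run first minimizes the number of uses of $x_1$, then of $x_2$, and so on.

A program over finite data cannot compare two unbounded numbers, but this minimization can do so on its behalf. We let the program guess a long computation, and arrange that incorrect guesses cost more copies of $x_j$ than the correct one. The result is passed to a new stage, which is checked by $x_{j+1}$.

Within a stage, the order of the program is used twice. Higher-order counters make a loop run for about $\exp_n(\ell)$ rounds, and Church numerals turn the number of rounds into a number about $n$ exponentials larger. The upper bound has the same two parts: the height of a finite model, and the size of a normal form.

## 3 Lipschitz Constants Are Taylor Degrees

Let $\mathbb L=[0,\infty]$, with $0\cdot\infty=0$, and let $X$ be any set. A tps is a function $f:\mathbb L^X\to\mathbb L$ of the form
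$$f(x)=\inf_{\mu}\{\hat f_\mu+\mu x\},\qquad \mu x=\sum_{a}\mu(a)x_a,$$
where $\mu$ ranges over the finite multisets on $X$ and $\hat f_\mu\in\mathbb L$.

Write $f_d$ for the infimum restricted to multisets of cardinality $|\mu|=d$, and put $f_{\le d}=\min_{e\le d}f_e$. This is the Taylor expansion of $f$ truncated at order $d$: it retains the computations that use the input at most $d$ times.

We use the sup-distance, with $|\infty-\infty|=0$. Lipschitz conditions concern pairs at finite distance. The point $x+t$ is obtained by adding $t$ to every coordinate of $x$.

**Theorem 3.1.** *Let $f:\mathbb L^X\to\mathbb L$ be a tps.*

1. *Let $U\subseteq\mathbb L^X$ be open or upward closed, and let $0\le L<\infty$. Then $f$ is $L$-Lipschitz on $U$ if and only if $f=f_{\le\lfloor L\rfloor}$ on $U$.*
2. *If $y_a\ge\epsilon>0$ for all $a$ and $f(y)\le H<\infty$, then $f(y)=f_{\le\lfloor H/\epsilon\rfloor}(y)$.*
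3. *Suppose that $\epsilon=\inf_a x_a\in(0,\infty)$ and $f(x)<\infty$. On all sufficiently small balls around $x$, the optimal Lipschitz constant of $f$ is*
$$D=\max\{d\mid f_d(x)=f(x)\}\le f(x)/\epsilon .$$
*It equals the left derivative of $t\mapsto f(x+t)$ at $0$. Moreover, for every $\delta<\epsilon$, $f$ is $\frac{f(x)}{\epsilon}\cdot\frac{\epsilon+\delta}{\epsilon-\delta}$-Lipschitz on $B_\delta(x)$.*

*Proof.* Each $f_d$ is monotone and satisfies $f_d(x+t)=f_d(x)+dt$. Hence $f_d$ and $f_{\le d}$ are $d$-Lipschitz.

1) One direction follows at once. For the other, put $d=\lfloor L\rfloor$ and take $x\in U$. We may assume $f(x)<\infty$. For small $t>0$ we have $x+t\in U$, so $f(x+t)\le f(x)+Lt$. For every $e>d$,
$$f_e(x+t)\ge f(x)+(d+1)t>f(x)+Lt.$$
Therefore $f_{\le d}(x)\le f_{\le d}(x+t)=f(x+t)\le f(x)+Lt$. Let $t\to0$.

2) If $d>H/\epsilon$, then $f_d(y)\ge(\lfloor H/\epsilon\rfloor+1)\epsilon>H$.

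3) A point $y\in B_\delta(x)$ satisfies $\epsilon-\delta\le y_a\le(1+\delta/\epsilon)x_a$ for all $a$. Since coefficients are non-negative, $f(y)\le(1+\delta/\epsilon)f(x)$. The bound on $B_\delta(x)$ now follows from 2).

In particular, near $x$ the function $f$ is the minimum of finitely many of the continuous functions $f_d$. On a small enough ball we may discard those with $f_d(x)>f(x)$. The minimum of the others is $D$-Lipschitz and equals $f(x)-Dt$ at $x-t$. Finally, $D\epsilon\le f_D(x)=f(x)$. ∎

**Example 3.2.** Take $f(y)=\min\{ay_1,by_2\}$ and $x=(\epsilon,\epsilon)$, with integers $a\le b<a\frac{\epsilon+\delta}{\epsilon-\delta}$. Then $f(x)/\epsilon=a$, and the optimal constant on $B_\delta(x)$ is $b$. So the factor $\frac{\epsilon+\delta}{\epsilon-\delta}$ cannot be lowered. Our bound tends to $f(x)/\epsilon$ as $\delta\to0$, whereas the estimate of [1] diverges when $f(x)>0$.

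**Remark 3.3.** The hypothesis $\inf_ax_a>0$ is needed at every point of $(0,\infty)^X$. Suppose the infimum is $0$, and put $f(y)=\inf_a\lceil1/x_a\rceil y_a$, so that $1\le f(x)<\infty$. Replacing a small coordinate $x_a$ by $x_a^2$ moves $x$ by at most $x_a$ and lowers $f$ to at most $x_a+x_a^2$. Thus $f$ is discontinuous at $x$. For infinite $X$, the domain $(0,\infty)^X$ in Theorems 6.1 and 6.3 of [1] must therefore be replaced by its interior.

## 4 Finitary Programs and an Effective Collapse

**The language.** Types are $A::=o\mid A\to A$, with $\mathrm{ord}(o)=0$ and $\mathrm{ord}(A\to B)=\max\{\mathrm{ord}(A)+1,\mathrm{ord}(B)\}$. We extend the simply typed λ-calculus with constants $\mathtt{skip},\Omega:o$ and, for $t,u:o$, with sequencing $t;u$ and non-deterministic choice $t\oplus u$.

A *program* $M$ is a finite system of typed equations $F_i=T_i$, with $F_1:o$. The terms $T_i$ may contain the symbols $F_j$ and the *parameters* $x_1,\dots,x_k:o$, where $k\ge1$. The program has *order* at most $n$ if the types of all its subterms do. It has *size* at most $N$ if $N$ bounds its number of nodes, the number $k$, and all arities occurring in its types.

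This is non-deterministic PCF over a one-element ground type, whose conditional is $t;u$. Other finite data types are coded by selectors $o\to\dots\to o$, at the price of one order. A scalar $\alpha\cdot t$ is $x;t$ evaluated at $x=\alpha$, and finitely many rational scalars need just one extra parameter. A probabilistic choice is $(x;t)\oplus(x';u)$, evaluated at negative log-probabilities.

**Outcomes.** The sets $S(t)\subseteq\mathbb N^k$ of *outcomes* of ground terms are the least sets such that
$$S(\mathtt{skip})=\{0\},\quad S(x_j)=\{e_j\},\quad S(t;u)=S(t)+S(u),\quad S(t\oplus u)=S(t)\cup S(u),$$
and $S(t)=S(t')$ whenever $t$ head-reduces to $t'$ by β or by unfolding an equation. In particular $S(\Omega)=\emptyset$. Put $S(M)=S(F_1)$.

Define approximants by $F_i^0=\lambda\vec y.\Omega$ and $F_i^{h+1}=T_i[\vec F^h/\vec F]$. We use the standard facts that outcomes are invariant under β-conversion and that $S(M)=\bigcup_hS(F_1^h)$.

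The normal form of $F_1^h$ contains only parameters, constants, sequencing and choice. The weighted relational model validates β and interprets recursion as the limit of approximants [3]. Hence the tps of $M$ is
$$[\![M]\!](x)=\inf_{\mu\in S(M)}\mu x .$$

Let $\deg M$ be the least $d$ with $[\![M]\!]=[\![M]\!]_{\le d}$. By Theorem 3.1, this is both the optimal Lipschitz constant of $[\![M]\!]$ and the least degree of a tropical polynomial representing it.

**Theorem 4.1.** *Let $M$ have order at most $n\geq1$, size at most $N$ and $k$ parameters. Every outcome $\mu$ that is minimal for the componentwise order satisfies*
$$|\mu|\le\exp_{(2n+1)k}(8N^2).$$
*The same bound holds for $\deg M$. A tropical polynomial equal to $[\![M]\!]$ on all of $\mathbb L^k$, and the number $\deg M$, can be computed in time $\exp_{O(nk)}(N)$.*

We need two lemmas. The first is a classical kind of estimate (see [10]), which we prove in the form required.

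**Lemma 4.2.** *A term with $s$ nodes, whose subterms have order at most $n$, has a β-normal form with at most $\exp_n(s)$ nodes.*

*Proof.* The order of a redex is the order of the type of its abstraction. Suppose all redexes of $t$ have order at most $r$. Define $t^*$ homomorphically, except that $(uv)^*=u_0[v^*/y]$ when $u^*=\lambda y.u_0$ and $u$ has order $r$. By induction, $t$ reduces to $t^*$ and $|t^*|\le2^{|t|}$.

Suppose $u$ is applied in $t$ and $u^*$ is an abstraction. Then $u$ is either an abstraction or an application that was contracted, so $u$ has order at most $r$. Also, a redex created by substituting $v^*$ has the order of $v$, which is below $r$. Hence all redexes of $t^*$ have order below $r$. Apply this for $r=n,\dots,1$. ∎

**Lemma 4.3.** *Let $M$ be as in Theorem 4.1, let $J\subseteq\{1,\dots,k\}$, and let $\mu\in S(M)$ satisfy $\mu_j\le B$ for all $j\in J$. Some $\mu'\in S(M)$ agrees with $\mu$ on $J$ and satisfies*
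$$|\mu'|\le\exp_{2n+1}\big(4N^2(B+1)^{|J|}\big).$$

*Proof.* Let $G=\{0,\dots,B\}^J$. Interpret $o$ by the lattice $D_o$ of subsets of $G$, and arrow types by monotone functions. Choice is union, and $\Omega$ is empty. Sequencing is Minkowski sum followed by intersection with $G$. The term $\mathtt{skip}$ and the parameters outside $J$ denote $\{0\}$, while $x_j$ denotes $\{e_j\}\cap G$ for $j\in J$.

Passing to normal forms shows that $F_1^h$ denotes $\pi_J(S(F_1^h))\cap G$, where $\pi_J$ is the projection.

For $A=A_1\to\dots\to A_r\to o$, the lattice $D_A$ embeds in the powerset of $D_{A_1}\times\dots\times D_{A_r}\times G$. Put $w_0=|G|$ and $w_{q+1}=2^{(N+1)w_q}$. By induction, this product has at most $w_q$ elements when $A$ has order at most $q$.

The denotations of the tuples $\vec F^h$ are the iterates of a monotone map, starting from bottom. They are therefore constant from $h=H:=Nw_n$ on. So some $\mu'\in S(F_1^H)$ agrees with $\mu$ on $J$.

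The term $F_1^H$ has at most $(N+1)^{H+1}\le2^{2N^2w_n}$ nodes. Lemma 4.2 gives $|\mu'|\le\exp_{n+1}(2N^2w_n)$. Finally $4N^2w_{q+1}\le2^{4N^2w_q}$, so $4N^2w_n\le\exp_n(4N^2|G|)$. ∎

*Proof of Theorem 4.1.* We bound one coordinate at a time, in the style of Rackoff [5]. Put $e=2n+1$ and
$$B_0=0,\qquad a_j=4N^2(B_j+1)^j,\qquad B_{j+1}=\exp_e(a_j).$$
We claim that a minimal outcome $\mu$ has at least $j$ coordinates bounded by $B_j$, for every $j\le k$.

Given a set $J$ of $j<k$ such coordinates, Lemma 4.3 yields an outcome $\mu'$ that agrees with $\mu$ on $J$ and has $|\mu'|\le B_{j+1}$. If all other coordinates of $\mu$ exceeded $B_{j+1}$, we would have $\mu'<\mu$. This proves the claim. Hence $|\mu|\le kB_k\le a_k$.

For $j<k$, put $y=\exp_{e-1}(a_j)\ge4N^2$. Then
$$2a_{j+1}\le8N^2\,2^{(y+1)N}\le2^{y^2}\le\exp_e(2a_j).$$
So $a_k\le\exp_{ek}(8N^2)$.

Every outcome dominates a minimal one, so $[\![M]\!]$ is the minimum of $\mu x$ over $S(M)\cap\{0,\dots,B_k\}^k$. The finite model of Lemma 4.3, with all coordinates in $J$, computes this set within the stated time. Linear programming then compares the polynomial with its truncations. ∎

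For inputs of higher type, this replaces the estimates of [1, Corollary 7.2] by exact values at the following points.

**Corollary 4.4.** *Let $z:A\vdash t:o$ and $\vdash v:A$ be finitary terms, possibly using recursion and rational scalars. Let $\epsilon>0$ be rational, with $[\![t]\!]([\![v]\!]+\epsilon)<\infty$. The optimal Lipschitz constant of $[\![t]\!]$ near $[\![v]\!]+\epsilon$ is computable.*

*Proof.* Substitution is interpreted by composition. So the program $t[\lambda\vec y.(x_1;v\vec y)/z]$ denotes $g(x_1)=[\![t]\!]([\![v]\!]+x_1)$, which Theorem 4.1 computes. By Theorem 3.1, the constant is the left slope of $g$ at $\epsilon$. The case where all coordinates of $[\![v]\!]$ are infinite is trivial. ∎

Our lower bounds use the following observation.

**Lemma 4.5.** *Let $\mu^*$ be the lexicographically least outcome of $M$. For all small $\eta>0$, it is the only outcome minimizing $\mu x$ at $x=(1,\eta,\dots,\eta^{k-1})$. Hence $\deg M\ge|\mu^*|$.*

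*Proof.* If an outcome $\mu$ first differs from $\mu^*$ at coordinate $j$, then $(\mu-\mu^*)x\ge\eta^{j-1}(1-\eta|\mu^*|)>0$. ∎

The point $x$ can be rescaled into $[\epsilon,\infty]^k$. So the lower bounds below also apply, for every $\epsilon$, to the polynomials of [1, Theorem 3.1].

## 5 Towers at Order Two

**Register programs.** We use a language with registers over $\mathbb N$ and no tests:
$$c\ ::=\ \vec r:=\vec e\quad\big|\quad\mathsf{pay}_j(e)\quad\big|\quad c;c\quad\big|\quad(c\mid c)\quad\big|\quad c^* .$$
Expressions $e$ are polynomials in the registers with coefficients in $\mathbb N$. The last two constructs are non-deterministic choice and iteration.

Represent a number $v$ by a term of type $o\to o$ with normal form $\lambda z.E$, where $E$ is built by sequencing from $\mathtt{skip}$ and $v$ occurrences of $z$. Sum is $\lambda z.(rz;r'z)$ and product is $\lambda z.r(r'z)$.

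Give each control point $q$ an equation of one of the forms
$$F_q\vec r=F_{q'}\vec e,\qquad F_q\vec r=(e\,x_j);F_{q'}\vec r,\qquad F_q\vec r=F_{q'}\vec r\oplus F_{q''}\vec r,\qquad F_q\vec r=\mathtt{skip}.$$
Starting with all registers equal to $1$, we obtain a program of order 2. Its outcomes are exactly the vectors of total payments of the complete executions.

**Theorem 5.1.** *For all $k\ge1$ and $m\ge5$ there is a program of order 2, with $k$ parameters and size polynomial in $k$ and $m$, whose degree is at least $\exp_{k+1}(m)$.*

**Clocks.** Put $m_i=\exp_i(m)$. The construction has stages $j=0,1,\dots$. Stage $j$ has its own registers $\beta,p_1,\dots,p_j$, which it only reads. We call them *correct* if
$$\beta=m_{j+1},\qquad p_i=\beta^{m_i}.$$
Write $U=p_1\cdots p_j$ and $W_i=\prod_{i'\ne i}p_{i'}$.

For a command $c$, let $\mathrm{Clock}_0[c]$ be $m$ copies of $c$ in sequence. For $1\le i\le j$, let $\mathrm{Clock}_i[c]$ be the following command, in which $u,a,b,g$ are fresh registers.

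```
u := p_i ;
(  (a,b,g) := (1,1,β) ;
   Clock_{i-1}[ (a,g) := (a·g, g²)  |  (b,g) := (b·g, g²) ] ;
   pay_j(W_i·u·b) ;  u := a ;
   c  )* ;
pay_j(W_i·u·p_i)
```

Define $h_0=0$ and $h_i=m_i(h_{i-1}+1)+1$. By induction $h_i<m_{i+1}$, because $m_i^2+1<2^{m_i}$.

**Lemma 5.2.** *Suppose the registers of stage $j$ are correct, and that $c$ neither changes them nor pays on $x_j$. The least amount paid on $x_j$ by $\mathrm{Clock}_i[c]$ is $h_iU$. Every execution paying this amount runs $c$ exactly $m_i$ times. Every sequence of $m_i$ executions of $c$ occurs in such an execution.*

*Proof.* Since $h_i<\beta$, it suffices to prove two statements by induction on $i$.

(a) An execution paying less than $\beta U$ runs $c$ at least $m_i$ times and pays at least $h_iU$. It pays strictly more if it runs $c$ more than $m_i$ times.

(b) Every sequence of $m_i$ executions of $c$ can be realized at cost $h_iU$.

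Both are clear for $i=0$. Let $i\ge1$, and consider an execution with $\ell$ rounds that pays less than $\beta U$. By induction, each inner clock pays at least $h_{i-1}U$ and makes at least $m_{i-1}$ iterations. These iterations distribute the factors $\beta,\beta^2,\beta^4,\dots$ between $a$ and $b$. So in round $s$ we obtain, for some integer $t_s$,
$$b=\beta^{t_s},\qquad a\ge\beta^{m_i-1-t_s}.$$

Put $t_0=-1$ and $t_{\ell+1}=m_i$. The two displayed payment instructions make $\ell+1$ payments in total. These are positive, and the one with index $s\in\{0,\dots,\ell\}$ is at least
$$U\beta^{\,t_{s+1}-t_s-1}.$$
Each is below $\beta U$, so $t_{s+1}-t_s\le1$.

These integer differences sum to $m_i+1$. Hence at least $m_i+1$ of them equal $1$, and $\ell\ge m_i$. The total cost is at least $m_ih_{i-1}U+(m_i+1)U=h_iU$. If $\ell>m_i$, there is at least one further positive payment. This proves (a).

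For (b), take $\ell=m_i$ and use the induction hypothesis to choose $t_s=s-1$. Each of the $m_i+1$ payments is then exactly $U$. ∎

*Proof of Theorem 5.1.* Stage $j$ computes the registers $\beta',p'_1,\dots,p'_{j+1}$ of stage $j+1$. It first runs
$$\beta':=2;\ \mathrm{Clock}_j[\beta':=\beta'^2].$$
Then, for $1\le i\le j+1$, it runs
$$p_i':=\beta';\ \mathrm{Clock}_{i-1}[p'_i:=p_i'^2].$$
If every clock makes its intended number of iterations, then $\beta'=2^{m_{j+1}}$ and $p_i'=\beta'^{\,m_i}$, so the new registers are correct.

Run stages $0,\dots,k-1$, and then execute $\mathsf{pay}_k(\beta)$ with the register $\beta$ of stage $k$. Stage $0$ uses only $\mathrm{Clock}_0$ and pays nothing. Stage $j\ge1$ pays only on $x_j$, and no other stage does.

Consider an execution with lexicographically least outcome. Since there are no tests, every partial execution can be completed. By induction on $j$ and Lemma 5.2, every clock pays its minimum and the registers of every stage are correct. The last coordinate of the outcome is thus $m_{k+1}$, and Lemma 4.5 applies.

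There are $O(k^2)$ outermost clocks, each with $O(k+m)$ instructions, so the size is polynomial. ∎

**The complexity of equality.** Tower is the class of problems decidable in time $\exp_{e(|w|)}(1)$ for some elementary function $e$. Hardness is taken under elementary reductions [11].

**Theorem 5.3.** *Deciding whether two programs denote the same tps, as functions, is Tower-complete. Hardness holds at order 2.*

*Proof.* Membership follows from Theorem 4.1 and linear programming.

For hardness, fix a language in Tower and an input $w$. The standard simulation of Turing machines gives, in elementary time, a number $k$ and a deterministic two-counter machine with the following behavior. It starts in state $1$ with zero counters. If $w$ is rejected, it reaches state $0$ within $T=\exp_k(5)$ steps and stays there. If $w$ is accepted, it never reaches state $0$. We may assume that all state numbers are at most $T$.

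Configurations are triples $y=(y_0,y_1,y_2)$, with state $y_0$. Each transition is a conjunction of linear equations over $\mathbb N$. A product of sums of squares therefore gives an integer polynomial $\Delta(y,z)\ge0$ that vanishes exactly when $y\to z$ is a step.

Write $\Delta=\Delta^+-\Delta^-$, with both parts having coefficients in $\mathbb N$. Introduce further triples $\bar y,\bar z$ and put
$$K=\Delta^-(y+\bar y,\ z+\bar z).$$
Both $K$ and $K+\Delta$ have coefficients in $\mathbb N$.

The program $M_1$ runs stages $0,\dots,k-1$ with $m=5$, and sets $y=(1,0,0)$ and $\bar y=0$. It then runs $\mathrm{Clock}_k$, paying on $x_k$, with this body:

1. Set $z=\bar z=0$.
2. For $i=0,1,2$, run $\mathrm{Clock}_k[z_i:=z_i+1\mid\bar z_i:=\bar z_i+1]$, with all its payments moved to $x_{k+1}$.
3. Execute $\mathsf{pay}_{k+2}(K+\Delta)$ and $(y,\bar y):=(z,\bar z)$.

It ends with $\mathsf{pay}_{k+2}(y_0)$. The program $M_2$ is identical, except that it pays $K$ in step 3 and $1$ at the end.

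If $w$ is accepted, every execution has $\sum\Delta+y_0\ge1$, where the sum is over its rounds and $y_0$ is its final state. So each outcome of $M_1$ dominates one of $M_2$, and $[\![M_1\oplus M_2]\!]=[\![M_2]\!]$.

Suppose $w$ is rejected. By Lemma 5.2, the executions minimizing the first $k+1$ coordinates lexicographically have $T$ rounds, with $z_i+\bar z_i=T$ in each round. All such guesses are possible, and all give the same value of $\sum K$. Guessing the true computation gives $\sum\Delta+y_0=0$. Thus $M_1$ has an outcome equal to the lexicographically least outcome of $M_2$ minus $e_{k+2}$. By Lemma 4.5, $[\![M_1\oplus M_2]\!]\ne[\![M_2]\!]$. ∎

## 6 Towers of Almost Optimal Height

A clock pays for every round, so it cannot run for longer than its budget. To approach Theorem 4.1 we need loops whose rounds are free and are all checked by one final payment.

Uezato [4] showed how to implement a counter by pools of names, so that a wrong test loses a name irrevocably. He detects losses by prescribing the output word. We use his pools, and replace that check by a payment that is minimal exactly when no name is missing.

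**Theorem 6.1.** *For all $n\ge6$ and $k,m\ge1$ there is a program of order $n$, with $k$ parameters and size $O(nk+m^2)$, whose degree is at least $\exp_{(2n-9)k}(m)$.*

We use the types
$$\Pi=(o\to o\to o)\to o,\qquad R_0=\Pi\to\Pi\to\Pi\to\Pi\to o,\qquad R_{q+1}=R_q\to R_q .$$
The type $R_q$ has order $q+3$. For $q\ge2$ it contains the Church numerals $\underline v$. Recall that $\underline v\circ\underline v=\underline{v^2}$ and $\underline v\,\underline2=\underline{2^v}$ for $v\geq1$. Hence a numeral $\rho:R_{n-4}$ of value $v$ gives a numeral
$$\rho^{\downarrow}=\rho\,\underline2\cdots\underline2:R_2\qquad(n-6\text{ arguments})$$
of value $\exp_{n-6}(v)$.

**Long loops from one bounded counter.** Let $R$ be a type of order at most 3, treated for now as atomic. Assume symbols
$$\mathsf{reset}:R\to R,\qquad\mathsf{test}:R\to R\to R,\qquad\mathsf{end}:R_{n-4}\to R .$$
Fix $\ell\ge1$. The *ideal machine* has configurations $(i,t)$, with $0\le i\le\ell+1$ and $t:R$. It head-reduces $t$ and has the further rules
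$$(i,\mathsf{reset}\,r)\to(\ell+1,r),\qquad(0,\mathsf{test}\,r_0r_1)\to(0,r_0),\qquad(i+1,\mathsf{test}\,r_0r_1)\to(i,r_1).$$
It is deterministic. The next lemma uses higher-order counters in the style of Jones [7].

**Lemma 6.2.** *There is a term $\mathsf{run}:R$, defined by equations of order at most $n$ and total size $O(n)$, independent of $\ell$, with the following property. From any $(i,\mathsf{run})$ the ideal machine reaches a term $\mathsf{end}\,\rho$, where $\rho$ is a numeral and $\rho^\downarrow$ has value at least $\exp_{2n-9}(\ell)$.*

*Proof.* Put
$$\mathrm{Bool}=R\to R\to R,\qquad C_0=R\to R,\qquad C_{q+1}=C_q\to\mathrm{Bool}.$$
The type $C_q$ has order at most $q+4$. Let $K_q=\exp_q(\ell+2)$. We define representations as follows.

- A term $b:\mathrm{Bool}$ represents true if every $(i,b\,r_0r_1)$ reaches some $(i',r_0)$. It represents false if every such configuration reaches some $(i',r_1)$.
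- A term $c:C_0$ represents $v<K_0$ if every $(i,c\,r)$ reaches $(v,r)$.
- A term $f:C_{q+1}$ represents $v<K_{q+1}$ if $fc$ represents the $u$-th binary digit of $v$ whenever $c$ represents $u$.

The usual Church connectives, evaluated lazily from left to right, respect these representations. Define
$$\mathsf{max}_0=\mathsf{reset},\qquad\mathsf{pred}_0\,c\,r=c\,(\mathsf{test}\,r\,r),\qquad\mathsf{zero}_0\,c\,r_0r_1=c\,(\mathsf{test}\,r_0r_1),$$
and, for $q<n-5$,
$$\begin{aligned}
\mathsf{low}_q\,f\,c&=\mathsf{zero}_q\,c\ \vee\ \big(\neg f(\mathsf{pred}_q\,c)\wedge\mathsf{low}_q\,f\,(\mathsf{pred}_q\,c)\big),\\
\mathsf{max}_{q+1}\,c&=\mathsf{true},\\
\mathsf{pred}_{q+1}\,f\,c&=fc\ \ \mathrm{xor}\ \ \mathsf{low}_q\,f\,c,\\
\mathsf{zero}_{q+1}\,f&=\neg f(\mathsf{max}_q)\wedge\mathsf{low}_q\,f\,\mathsf{max}_q .
\end{aligned}$$

We show by induction on $q$ that $\mathsf{max}_q$ represents $K_q-1$, that $\mathsf{pred}_q$ decrements positive values, and that $\mathsf{zero}_q$ tests for zero. This is immediate for $q=0$. For the step, induction on the value of $c$ shows that $\mathsf{low}_q\,f\,c$ is true exactly when all digits of $f$ below position $c$ vanish. Those positions are exactly the ones flipped by a binary decrement.

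With $q=n-5$, put
$$\mathsf{loop}\,c\,\rho=\mathsf{zero}_q\,c\ (\mathsf{end}\,\rho)\ \big(\mathsf{loop}\,(\mathsf{pred}_q\,c)\,(\rho\circ\rho)\big),\qquad\mathsf{run}=\mathsf{loop}\ \mathsf{max}_q\ \underline2 .$$
All arguments have order at most $n-1$. The numeral is squared $K_{n-5}-1\ge\exp_{n-5}(\ell)$ times. Its final value is therefore at least $\exp_{n-3}(\ell)$, and that of $\rho^\downarrow$ is at least $\exp_{2n-9}(\ell)$. ∎

**A counter whose steps are free.** Now take $R=R_0$. Fix a parameter $x_j$ and a numeral $\underline\ell:R_2$.

For $0\le t\le\ell$, the *name* $t$ is represented by any pair $(a,b)$ of sequences of $x_j$ of lengths $2^t$ and $2^{\ell-t}$. A *pool* is a term of type $\Pi$ whose normal form is $\lambda\kappa$ followed by a choice among terms $\kappa ab$ and $\Omega$, each $(a,b)$ being a name. We regard a pool as a set of names, with
$$\emptyset=\lambda\kappa.\Omega,\qquad P\cup Q=\lambda\kappa.P\kappa\oplus Q\kappa .$$

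Write $\vec P=P,Q,P',Q'$ for the four arguments of a term of type $R_0$. A *command* is a term of type $R_0\to R_0$.

- An assignment passes updated arguments to its continuation.
- The command $c\circ c'$ runs $c$ and then $c'$.
- Choice is $c\mid c'=\lambda r\vec P.\,c\,r\vec P\oplus c'r\vec P$.
- Repetition is $c^\ell=\underline\ell\,c$.

The following command chooses one name from $P$ and adds it to $P'$:
$$\mathsf{copy}(P,P')=\lambda r\vec P.\ P\big(\lambda ab.\ r\,P\,Q\,(P'\cup\lambda\kappa.\kappa ab)\,Q'\big).$$
It has no execution when $P$ is empty. We use it likewise for other pairs of registers, and define
$$\begin{aligned}
\mathsf{reset}&=\big((P,Q):=(P\cup Q,\emptyset)\big),\\
\mathsf{dec}&=\big((P',Q'):=(\emptyset,\emptyset)\big)\circ\mathsf{copy}(P,Q')\circ\big(\mathsf{copy}(P,P')\mid\mathsf{copy}(Q,Q')\big)^\ell\circ\big((P,Q):=(P',Q')\big),\\
\mathsf{test}\,r_0r_1&=\lambda\vec P.\ (P:=\emptyset)\,r_0\vec P\ \oplus\ \mathsf{dec}\,r_1\vec P .
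\end{aligned}$$
None of these evaluates a name, so none of them pays.

We start from $P=\{0,\dots,\ell\}$ and $Q=\emptyset$. Call a state *intact* if $P\cup Q$ contains all names.

**Lemma 6.3.** *A state that is not intact never becomes intact again. From an intact state, each $\mathsf{reset}$ or $\mathsf{test}$ has an intact successor. Every intact successor follows the rule of the ideal machine with counter $|P|$.*

*Proof.* The set $P\cup Q$ never grows. The inequality $|P|+|Q|\le\ell+1$ is invariant, since $\mathsf{dec}$ makes $\ell+1$ selections. Hence in an intact state $P$ and $Q$ partition the names.

The claim for $\mathsf{reset}$ is clear. The first branch of $\mathsf{test}$ leaves the state intact exactly when $P$ is empty.

The second branch requires $P\ne\emptyset$. If its first selection is $t\in P$, the new pools satisfy $P'\subseteq P$ and $t\in Q'\subseteq Q\cup\{t\}$. They partition all names only if $P'=P\setminus\{t\}$. This is achieved by selecting each of the other $\ell$ names once. ∎

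**Paying for lost names.** Put $\kappa^{L}=\lambda ab.\kappa\,(a;a)\,b$ and $\kappa^{R}=\lambda ab.\kappa\,a\,(b;b)$, and define
$$\mathsf{fork}\,P=\lambda\kappa.\ P\kappa^L\oplus P\kappa^R,\qquad\mathsf{both}\,P=\lambda\kappa.\ P\kappa^L\,;\,P\kappa^R .$$
The pool $\mathsf{fork}^\ell(\lambda\kappa.\kappa x_jx_j)$ contains exactly the names $0,\dots,\ell$.

**Lemma 6.4.** *For a pool $P$, every outcome of $(\mathsf{both}^\ell P)(\lambda ab.a;b)$ uses $x_j$ at least $2^{2\ell+1}$ times. Equality is attainable if and only if $P$ contains all names.*

*Proof.* The term is a sequence of $2^\ell$ independent calls to $P$. Each call has an index $u\in\{0,\dots,\ell\}$, and every index occurs. A call with index $u$ chooses a name $(a,b)$ and evaluates $a$ exactly $2^{\ell-u}$ times and $b$ exactly $2^u$ times. For the name $t$ this costs
$$2^\ell\,(2^{t-u}+2^{u-t})\ \ge\ 2^{\ell+1},$$
with equality exactly when $t=u$. ∎

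*Proof of Theorem 6.1.* For $1\le j<k$, define $G_j:R_2\to o$ by
$$G_j\,\underline\ell=(P:=\mathsf{fork}\,P)^\ell\ \ \mathsf{run}\ \ (\lambda\kappa.\kappa x_jx_j)\ \emptyset\ \emptyset\ \emptyset .$$
Here $\mathsf{run}$ is a fresh copy of the term of Lemma 6.2. It uses the above $\mathsf{reset}$ and $\mathsf{test}$, together with
$$\mathsf{end}\,\rho=\big(\mathsf{reset}\circ(P:=\mathsf{both}\,P)^\ell\big)\ \Big(\lambda\vec P.\ P(\lambda ab.a;b)\ ;\ G_{j+1}\,\rho^\downarrow\Big).$$
The numeral $\underline\ell$ is a bound variable of order 5, passed as an extra argument to all equations of the stage. So the order remains at most $n$.

The last stage simply pays $\ell$ copies of $x_k$:
$$G_k\,\underline\ell=(\lambda r\vec P.\ x_k;r\vec P)^\ell\ (\lambda\vec P.\mathtt{skip})\ \emptyset\,\emptyset\,\emptyset\,\emptyset .$$

Let $j<k$. Evaluation of $G_j\,\underline\ell$ pays nothing until it reaches some $\mathsf{end}\,\rho$. It then pays on $x_j$ and calls $G_{j+1}\rho^\downarrow$, which uses only later parameters.

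By Lemmas 6.2 and 6.3, $\mathsf{end}$ can be reached with an intact state, and every such execution produces the numeral of the ideal machine. By downward induction on $j$, these executions can be completed. By Lemma 6.4, only they can attain the least $x_j$-cost.

So the lexicographically least outcome of $G_j\,\underline\ell$ is $2^{2\ell+1}e_j$ plus that of $G_{j+1}\,\underline{\ell'}$, where $\ell'\ge\exp_{2n-9}(\ell)$.

It remains to start the chain. For $\ell=m$ the ideal machine can be implemented exactly. Let $\pi_0,\dots,\pi_{m+1}$ be the projections of type $o^{m+2}\to o$, and take $R=(o^{m+2}\to o)\to o$. Put
$$\mathsf{reset}\,r=\lambda s.\,r\,\pi_{m+1},\qquad\mathsf{test}\,r_0r_1=\lambda s.\,s\,(r_0\pi_0)(r_1\pi_0)\cdots(r_1\pi_m),\qquad\mathsf{end}\,\rho=\lambda s.\,G_1\rho^\downarrow .$$
The main term is $\mathsf{run}\,\pi_0$. It calls $G_1$ on a numeral of value at least $\exp_{2n-9}(m)$.

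The lexicographically least outcome of the whole program therefore uses $x_k$ at least $\exp_{(2n-9)k}(m)$ times, and Lemma 4.5 applies. Each stage has size $O(n)$, apart from the $O(m^2)$ nodes of the initial counter. ∎

## 7 Related Work

The closest results are those of [1] and [2], described in the Introduction. Theorem 3.1 is elementary. It replaces the convexity argument of [1] by the behavior of each homogeneous component under translation.

Bare computability of the minimal outcomes can also be obtained by combining the Valk–Jantzen lemma [6] with higher-order model checking [8]. The use of finite monotone models for recursion schemes is standard [9]. The contribution of Sections 4–6 lies in the explicit bound, the lower bounds that nearly match it, and the completeness result. We know of no earlier lower bound that is non-elementary at a fixed order.

Mandel, Mascle and Zetzsche [12] construct indexed grammars generating a single word of triply exponential length. Indexed grammars correspond to our order 1, and three is the height in Theorem 4.1 for $n=k=1$.

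The pools and their regeneration in Section 6 are due to Uezato [4], who uses them to construct fixed higher-order word languages with hard membership problems. Our outputs are unordered and can only be minimized. Lemma 6.4 makes his method available in this setting, and lets successive parameters iterate it.

Other questions about recursion schemes are undecidable, such as almost sure termination [13] and equality of generated trees [15]. Dal Lago, Fiorillo and Pistone [14] use the weighted relational model to recover decidability of almost sure termination under bounds on duplication. Theorem 5.3 needs no such bounds.

## 8 Conclusion and Future Work

For tropical power series, the optimal Lipschitz constant and the truncation order of the Taylor expansion are the same integer. For finitary programs this integer is computable. At order $n\ge2$, its worst-case growth is a tower with between $\max\{1,2n-9\}$ and $2n+1$ exponentials per parameter.

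Two gaps remain. We have not determined the additive constant in $2n+O(1)$. We also do not know whether the degree of programs of order 1 has an elementary bound when the number of parameters is unrestricted. The construction of Section 5 passes multipliers as arguments, and so needs order 2.
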